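\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\CZ}{C^{*}_{r}(\Z)}
\newcommand{\Ad}{\operatorname{Ad}}
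\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\renewcommand{\phi}{\varphi}


\begin{document}
\title[Recovering a homeomorphism]{Recovering a homeomorphism from the inclusion $\CZ<C(X)\rtimes_r\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a transitive homeomorphism of a compact metric space $X$, with a non-atomic ergodic measure. We ask whether the inclusion
$$\CZ<C(X)\rtimes_r\Z,$$
whose intermediate algebras are the non-commutative factors of $T$, determines $T$. This is the topological counterpart of a conjecture of Neshveyev and St{\o}rmer. We prove the following.
(1) The inclusion determines $T$ up to flip conjugacy whenever $X$ is zero-dimensional, or $T$ is expansive, or $T$ has positive entropy. It suffices that one probability measure on $X$, invariant or not, fails to be rigid.
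(2) It always determines the measure preserving systems carried by $T$ and, for minimal $T$, the lattice of factors.
(3) Every infinite uniformly rigid minimal system has continuum many minimal circle extensions which have isomorphic inclusions and are pairwise not flip conjugate. Over a Liouville rotation these can be smooth diffeomorphisms of the two-torus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $T$ be a homeomorphism of a compact metric space $X$. The crossed product $\cC_T=C(X)\rtimes_r\Z$ is generated by two abelian subalgebras. One is $C(X)$, and the other is the copy of $\CZ$ generated by the canonical unitary $u$.

Amrutam, E.~Glasner and Y.~Glasner \cite{AGG1} proposed to regard the algebras $\CZ<\cA<\cC_T$ as non-commutative factors of $(X,T)$, and classified them when $T$ is an irrational rotation. In this picture the inclusion $\CZ<\cC_T$ takes the place of the dynamical system. One would therefore like to know how much of the system it retains. Does the inclusion determine $T$? Does it at least distinguish the \emph{dynamical} intermediate algebras, those of the form $C(X')\rtimes_r\Z$ for a factor $X\to X'$, from the others?

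For the other subalgebra the answer is classical. Two homeomorphisms $T$ and $S$ are \emph{flip conjugate} if $T$ is conjugate to $S$ or to $S^{-1}$. By a theorem of Tomiyama \cite{To}, the inclusion $C(X)<\cC_T$ determines a transitive homeomorphism up to flip conjugacy. The algebra $\cC_T$ alone retains much less. For minimal Cantor systems it is a complete invariant of strong orbit equivalence \cite{GPS}, and a single strong orbit equivalence class can contain systems of every entropy \cite{BH}.

To state our results we need some terminology. We call $(X,T)$ \emph{admissible} if it has a dense orbit and a non-atomic ergodic invariant probability measure. Infinite minimal systems are admissible, and so are infinite irreducible shifts of finite type and transitive Anosov diffeomorphisms. For a second system $(Y,S)$ we denote the canonical unitary by $v$. An \emph{isomorphism of inclusions} is a $*$-isomorphism $\Phi:\cC_T\to\cC_S$ with $\Phi(C^*(u))=C^*(v)$.

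\begin{definition}\label{def:nonrigid}
A system $(X,T)$ is \emph{non-rigid} if there is a Borel probability measure $\nu$ on $X$, not necessarily invariant, such that
$$\liminf_{\abs n\to\infty}\int_X d(T^nx,x)\,d\nu(x)>0 .$$
\end{definition}

Below, $\pi_x$ is the representation on $\ell^2(\Z)$ associated with a point $x$ (see Subsection \ref{sub:cp}).

\begin{theorem}[Main theorem]\label{thm:main}
Let $(X,T)$ and $(Y,S)$ be admissible, and assume that $(X,T)$ is non-rigid or equicontinuous.
\begin{enumerate}
\item\label{m1} The inclusions $\CZ<\cC_T$ and $\CZ<\cC_S$ are isomorphic if and only if $T$ and $S$ are flip conjugate.
\item\label{m2} There is an isomorphism $\Phi:\cC_T\to\cC_S$ with $\Phi(u)=v$ if and only if $T$ and $S$ are conjugate.
\item\label{m3} In the non-rigid case, for every $\Phi$ as in (\ref{m2}) there are a conjugacy $\phi:X\to Y$ and a unitary $W$ on $\ell^2(\Z)$, commuting with the shift, such that
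$$\pi_{\phi(x)}(\Phi(a))=W^*\pi_x(a)W\qquad(x\in X,\ a\in\cC_T).$$
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:classes}
An admissible system is determined among all admissible systems, up to flip conjugacy, by its inclusion in each of the following cases:
\begin{itemize}
\item $X$ is zero-dimensional;
\item $T$ has an infinite expansive factor;
\item $T$ has positive topological entropy;
\item some invariant measure of $T$ is not rigid (for instance, it is non-atomic and mixing).
\end{itemize}
In particular, the inclusion is a complete invariant of flip conjugacy for minimal homeomorphisms of the Cantor set.
\end{cor}

The easy part of the proof is that an isomorphism of inclusions sends $u$ to a multiple of $v^{\pm1}$. One is then left with two abelian subalgebras $C(X)$ and $C(Y)$ of a single algebra, normalized by the same unitary. They need not coincide, so Tomiyama's theorem does not apply. We observe that all the algebras $\pi_x(C(Y))$, $x\in X$, lie in one abelian von Neumann algebra. The spectrum of this algebra parametrizes a random equivariant map from $X$ to $Y$. Non-rigidity forces the spectrum to have an atom, and at an atom the map is a conjugacy.

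The random map exists for every admissible system, and it gives the first part of the next theorem. The second part answers the question about dynamical intermediate algebras.

\begin{theorem}\label{thm:general}
Let $\Phi$ be an isomorphism between the inclusions of two admissible systems $(X,T)$ and $(Y,S)$. After possibly replacing $S$ by $S^{-1}$, the following hold.
\begin{enumerate}
\item\label{g1} There is an affine homeomorphism $\mu\mapsto\mu'$ between the simplices of invariant measures such that $(X,T,\mu)$ and $(Y,S,\mu')$ are isomorphic for every $\mu$. In particular, $T$ and $S$ have the same topological entropy.
\item\label{g2} If the systems are minimal, then $\Phi$ maps the dynamical intermediate algebras of $T$ onto those of $S$. Hence the two lattices of factors are isomorphic.
\end{enumerate}
\end{theorem}

In view of these results and of Tomiyama's theorem, one might expect the inclusion to determine every minimal homeomorphism. It does not. Recall from \cite{GM} that $(Z,R)$ is \emph{uniformly rigid} if $R^{n_k}\to\mathrm{id}$ uniformly for some $n_k\to\infty$. Put $\T=\R/\Z$.

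\begin{theorem}\label{thm:counter}
Let $(Z,R)$ be an infinite, minimal, uniformly rigid system. There are functions $h_J\in C(Z,\R)$, indexed by the subsets $J\subset\N$, such that the homeomorphisms
$$T_J(z,y)=(Rz,\,y+h_J(z))$$
of $Z\times\T$ have the following properties.
\begin{enumerate}
\item\label{c1} Every $T_J$ is minimal.
\item\label{c2} The algebras $\cC_{T_J}$ are all isomorphic, by isomorphisms taking the canonical unitary to the canonical unitary.
\item\label{c3} Every flip conjugacy class contains $T_J$ for at most countably many $J$.
\end{enumerate}
If $R$ is the rotation of the circle by a Liouville number, the $h_J$ can be chosen $C^\infty$.
\end{theorem}

Thus the inclusion determines every admissible extension of a non-rigid system, while every infinite uniformly rigid minimal system has a circle extension which it does not determine. In particular, failure occurs one circle extension above each of the rotations studied in \cite{AGG1}. We do not know what happens over a base which is neither non-rigid nor uniformly rigid.

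The closest earlier work is that of Neshveyev and St{\o}rmer \cite{NS}. They conjectured that the inclusion $L(G)\subset L^\infty(X,\mu)\rtimes G$ determines a free weakly mixing action of an abelian group $G$. They proved this for isomorphisms under which the two Cartan subalgebras are inner conjugate. Our theorems concern the $C^*$-algebraic form of their question, which we have not found treated in the literature. We make no assumption on the position of $C(X)$, and no claim about the von Neumann algebraic conjecture. Minimal diffeomorphisms which are not flip conjugate but have isomorphic crossed products are known \cite{Ph}; there the isomorphisms come from classification theory and are not required to respect $\CZ$. Uniform rigidity also plays a role for intermediate algebras of $C^*$-simple groups \cite{AGG2}.

The proof of Theorem \ref{thm:counter} borrows three familiar devices. These are cocycles built as sums of coboundaries \cite{Fu}, Arveson's averaging construction of quasicentral approximate units \cite{Ar}, and the combination of hypercontractivity with the small influences of the majority function \cite{OD}.

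\section{Notation and preliminaries}

\subsection{The crossed product}\label{sub:cp}
Our convention is $ufu^*=f\circ T$ for $f\in C(X)$. We write $\E_X:\cC_T\to C(X)$ for the canonical conditional expectation. By Fej\'er's theorem, each $a\in\cC_T$ is the norm limit of the Ces\`aro means of the series $\sum_n\E_X(au^{-n})u^n$.

Let $U\delta_n=\delta_{n+1}$ be the shift on $\ell^2(\Z)$. For $x\in X$ the representation $\pi_x$ is given by
$$\pi_x(u)=U,\qquad \pi_x(f)\delta_n=f(T^{-n}x)\delta_n .$$
We use the following standard facts.
\begin{enumerate}[(P1)]
\item The map $x\mapsto\pi_x(a)$ is strongly continuous, and
$$\pi_{Tx}(a)=\pi_x(uau^*),\qquad \E_X(a)(x)=\langle\pi_x(a)\delta_0,\delta_0\rangle .$$
\item If $X$ is infinite and $x_0$ has a dense orbit, then $\pi_{x_0}$ is faithful and irreducible.
\item Consider a homeomorphism of a compact Hausdorff space $K$. If for each $n\ge1$ the points fixed by its $n$-th power form a set with empty interior, then every non-zero ideal of $C(K)\rtimes_r\Z$ meets $C(K)$ non-trivially \cite{AS}. If there are no periodic points, then every closed ideal is the intersection of the kernels of those $\pi_x$ which vanish on it.
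\end{enumerate}

\subsection{Non-rigid systems}

\begin{lemma}\label{lem:examples}
A system is non-rigid if it has an infinite expansive factor, or positive entropy, or an invariant measure which is not rigid. A zero-dimensional system is non-rigid or equicontinuous.
\end{lemma}

\begin{proof}
Non-rigidity passes to extensions: lift the measure and use uniform continuity of the factor map. Next, for any $x\ne x'$,
$$d(T^nx,x)+d(T^nx',x')\ \ge\ d(x,x')-d(T^nx,T^nx').$$
So if there is a pair of distinct points asymptotic as $n\to+\infty$, and another such pair as $n\to-\infty$, then the average of the four point masses witnesses non-rigidity. Such pairs exist for expansive homeomorphisms of infinite spaces \cite{BW} and for homeomorphisms of positive entropy \cite{BHR}.

If $\mu$ is invariant and $\int d(T^{n_k}x,x)\,d\mu\to0$, then $f\circ T^{n_k}\to f$ for every $f\in L^2(\mu)$. Hence an invariant measure which is not rigid satisfies Definition \ref{def:nonrigid}.

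Finally, a zero-dimensional system is an inverse limit of subshifts. Either one of them is infinite, or all are finite and the system is equicontinuous.
\end{proof}

Thus Corollary \ref{cor:classes} follows from Theorem \ref{thm:main}.

\begin{lemma}\label{lem:gap}
If $(X,T)$ is admissible and non-rigid, then there are a probability measure $\nu$, real functions $f_1,\dots,f_m\in C(X)$ and $c>0$ such that
$$\sum_{i=1}^m\int_X\abs{f_i(T^nx)-f_i(x)}^2d\nu(x)\ge c\qquad\text{for all }n\neq0 .$$
\end{lemma}

\begin{proof}
Assume that $X$ has diameter at most $1$. Average the measure of Definition \ref{def:nonrigid} with the point mass at an aperiodic point. We get $\nu$ and $\eta>0$ with $\int d(T^nx,x)\,d\nu\ge2\eta$ for every $n\ne0$. Hence $\nu\{x: d(T^nx,x)\ge\eta\}\ge\eta$. Let $f_i=d(\cdot,x_i)$, where $x_1,\dots,x_m$ is an $\eta/4$-net. If $d(x,x')\ge\eta$, then $\abs{f_i(x)-f_i(x')}\ge\eta/2$ for some $i$. So $c=\eta^3/4$ works.
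\end{proof}

\subsection{The canonical unitary}

\begin{lemma}\label{lem:unitary}
If $\Phi:\cC_T\to\cC_S$ is an isomorphism between the inclusions of two admissible systems, then $\Phi(u)=cv^{\pm1}$ for a scalar $c$.
\end{lemma}

\begin{proof}
Identify the two algebras by $\Phi$. Then $v=\chi(u)$ for a homeomorphism $\chi$ of the unit circle. Let $\mu$ be a non-atomic ergodic measure on $X$, and let $\tau=\mu\circ\E_X$. This is a trace whose GNS representation generates a factor. The distribution of $u$ under $\tau$ is Lebesgue measure, so the representation is faithful on $C^*(u)=C^*(v)$.

Fix $n\ne0$, and let $Y_n$ be the set of fixed points of $S^n$. The spectral projection of $C(Y)$ corresponding to $Y_n$ commutes with $v$ and with $C(Y)$, so it is $0$ or $1$. If it were $1$, then $v^n$ would be central in the factor, hence scalar, contradicting faithfulness. So $Y_n$ is null for $\tau|_{C(Y)}$.

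If $0\le g\in C(Y)$ and $g\cdot(g\circ S^n)=0$, then $\tau(gv^n)=\tau(g^{1/2}v^ng^{1/2})=0$. By a partition of unity, $\tau(gv^n)=0$ for every $g\in C_c(Y\setminus Y_n)$. Letting $g$ increase to the indicator of $Y\setminus Y_n$ gives $\tau(v^n)=0$.

Thus $v$ also has Lebesgue distribution. So $\chi$ preserves the lengths of arcs, and is a rotation or a reflection.
\end{proof}

The dual action multiplies $v$ by an arbitrary scalar of modulus one and preserves every dynamical intermediate algebra. Replacing $S$ by $S^{-1}$ replaces $v$ by $v^{-1}$. Hence, in Theorems \ref{thm:main} and \ref{thm:general}, it is enough to treat the following situation.

\begin{convention}\label{conv}
In Sections \ref{sec:main} and \ref{sec:structure} we assume that $\Phi(u)=v$, and use $\Phi$ to identify $\cC_T$ with $\cC_S$. We then have one algebra $\cC$, generated by $u$ and $C(X)$ and also by $u$ and $C(Y)$, where $ugu^*=g\circ S$ for $g\in C(Y)$. We fix a point $x_0\in X$ with a dense orbit.
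\end{convention}

\section{The main theorem}\label{sec:main}

\subsection{An abelian von Neumann algebra}
Define
$$\cM=\pi_{x_0}(C(Y))''\subset\mathbb B(\ell^2(\Z)).$$
This algebra is abelian and is normalized by $U$.

\begin{lemma}\label{lem:M}
For every $x\in X$ we have $\pi_x(C(Y))\subset\cM$. An operator which commutes with $\cM$ and with $U$ is a scalar.
\end{lemma}

\begin{proof}
Let $g\in C(Y)$. By (P1), $\pi_{T^nx_0}(g)=\pi_{x_0}(g\circ S^n)\in\cM$ for all $n$. The orbit of $x_0$ is dense and $x\mapsto\pi_x(g)$ is strongly continuous, which gives the first claim. The second follows from (P2), since $C(Y)$ and $u$ generate $\cC$.
\end{proof}

\subsection{Finding an atom}

\begin{prop}\label{prop:atom}
If $(X,T)$ is non-rigid, then $\cM$ contains a non-zero projection of finite rank, and hence a minimal projection.
\end{prop}

\begin{proof}
Let $\cE$ be the $C^*$-algebra generated by $\cM$ and $U$, and take $\nu$, $f_i$ and $c$ from Lemma \ref{lem:gap}. For $k\in C(X)$ and $a\in\cC$ consider the weak integral
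$$I(k,a)=\int_X k(x)\,\pi_x(a)\,d\nu(x).$$
If $a=gu^n$ with $g\in C(Y)$, then $I(k,a)\in\cM U^n$ by Lemma \ref{lem:M}. Such elements $a$ span a dense subspace of $\cC$, and $\norm{I(k,a)}\le\norm k\norm a$. So $I(k,a)\in\cE$ for all $a\in\cC$.

We apply this to elements of $C(X)$. The algebra $\cE$ contains
$$D=\sum_{i}\big(I(1,f_i^2)-2I(f_i,f_i)+I(f_i^2,1)\big)=\sum_i\int_X\big(\pi_x(f_i)-f_i(x)1\big)^2\,d\nu(x).$$
This operator is diagonal. Its entry at $0$ vanishes, and all its other entries are at least $c$. By functional calculus, $\cE$ contains the rank one projection onto $\delta_0$.

Let $K$ be the Gelfand spectrum of $\cM$, with the homeomorphism induced by $\Ad U$. We check the first hypothesis of (P3). Suppose that, for some $n\ge1$, the fixed point set of the $n$-th power has non-empty interior. Since $K$ is extremally disconnected, the closure of this interior is clopen. It is also invariant, so by Lemma \ref{lem:M} it is all of $K$. Then $U^n$ commutes with $\cM$, and is a scalar by the same lemma. This is false.

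There is a canonical surjection $\cM\rtimes_r\Z\to\cE$ from the $C^*$-crossed product, which is the identity on $\cM$. The preimage of the compact operators is a non-zero ideal, so by (P3) it meets $\cM$. Thus $\cM$ contains a non-zero compact operator, and therefore a non-zero projection of finite rank.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
A flip conjugacy induces an isomorphism of inclusions, and a conjugacy induces one with $\Phi(u)=v$. For the converse statements we work under Convention \ref{conv} and must produce a conjugacy.

Suppose first that $(X,T)$ is non-rigid. Let $\xi$ be a unit vector in the range of a minimal projection of $\cM$. Every element of $\cM$ acts on $\xi$ by a scalar. So by Lemma \ref{lem:M} there is a map $\phi:X\to Y$ with
$$\pi_x(g)\xi=g(\phi(x))\,\xi\qquad(x\in X,\ g\in C(Y)).$$
By (P1), $\phi$ is continuous and $\phi\circ T=S\circ\phi$. Moreover,
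\begin{equation}\label{eq:eigen}
\pi_x(g)U^n\xi=U^n\pi_x(g\circ S^{-n})\xi=g(S^{-n}\phi(x))\,U^n\xi .
\end{equation}

The closed span of the vectors $U^n\xi$ is invariant under $\pi_{x_0}(\cC)$, so it is all of $\ell^2(\Z)$. Since $\pi_{x_0}$ is faithful, \eqref{eq:eigen} shows that $\phi(x_0)$ has a dense orbit. Hence $\phi$ is onto. As $Y$ is infinite, the points $S^{-n}\phi(x_0)$ are distinct, and by \eqref{eq:eigen} the vectors $U^n\xi$ are mutually orthogonal.

Thus $W\delta_n=U^n\xi$ defines a unitary commuting with $U$. By \eqref{eq:eigen}, the representations $W^*\pi_x(\cdot)W$ and $\pi_{\phi(x)}$ agree on $C(Y)$. They also agree on $u$, so they are equal. If $\phi(x)=\phi(x')$, it follows that $\pi_x=\pi_{x'}$, and restricting to $C(X)$ gives $x=x'$. So $\phi$ is a conjugacy, and (\ref{m3}) holds.

Suppose now that $(X,T)$ is equicontinuous. Let $0\ne f\in C(X)$ satisfy $f\circ T=\lambda f$. The coefficients $g_n=\E_Y(fu^{-n})$ satisfy $g_n\circ S=\lambda g_n$, and they do not all vanish. So $\lambda$ is a continuous eigenvalue of $S$. By symmetry, $T$ and $S$ have the same continuous eigenvalues. The elements $fu^n$, with $f$ an eigenfunction, span a dense subspace of $\cC$. Applying $\E_Y$, we see that the eigenfunctions of $S$ span a dense subspace of $C(Y)$. Thus both systems are transitive and equicontinuous, with the same eigenvalues. They are conjugate by the Halmos--von Neumann theorem. \qed

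\section{Structural results about the inclusion}\label{sec:structure}

\subsection{Invariant measures}

\begin{proof}[Proof of Theorem \ref{thm:general}(\ref{g1})]
Write $\cM=L^\infty(\Omega,\bP)$, where $(\Omega,\bP)$ is a standard probability space. The automorphism $\Ad U$ is composition with a non-singular transformation $\sigma$, which is ergodic by Lemma \ref{lem:M}.

For each $x$, the homomorphism $\pi_x:C(Y)\to\cM$ is composition with a measurable map $\Omega\to Y$. By (P1) this map depends continuously on $x$, for convergence in probability. So there is a jointly Borel version $(x,\omega)\mapsto\phi_\omega(x)$: for every $x$ and $g\in C(Y)$, the operator $\pi_x(g)$ is the class of the function $\omega\mapsto g(\phi_\omega(x))$.

Fix a $T$-invariant probability measure $\mu$. For $g\in C(Y)$ we have
$$\pi_{Tx}(g)=\pi_x(g\circ S)=U\pi_x(g)U^*.$$
By Fubini's theorem, for almost every $\omega$,
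$$\phi_\omega\circ T=S\circ\phi_\omega=\phi_{\sigma\omega}\qquad\mu\text{-almost everywhere}.$$
Hence $(\phi_\omega)_*\mu$ is $S$-invariant, and it does not change when $\omega$ is replaced by $\sigma\omega$. The closure of $\{g\circ\phi_\omega: g\in C(Y)\}$ in $L^2(X,\mu)$ does not change either. Both objects depend measurably on $\omega$. By ergodicity they are almost surely equal to a fixed measure $\mu'$ and a fixed subspace $L$.

The normal functional $b\mapsto\langle b\delta_n,\delta_0\rangle$ on $\cM$ is integration against some $k_n\in L^1(\bP)$. By (P1),
\begin{equation}\label{eq:coef}
\E_X(gu^n)=\int_\Omega k_n(\omega)\,(g\circ\phi_\omega)\,d\bP(\omega)\qquad(g\in C(Y)).
\end{equation}
The right-hand side belongs to $L$. The functions on the left span a dense subspace of $\E_X(\cC)=C(X)$. So $L=L^2(X,\mu)$, which means that almost every $\phi_\omega$ is an isomorphism from $(X,T,\mu)$ to $(Y,S,\mu')$.

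The integral of $k_n$ is $1$ for $n=0$ and is $0$ otherwise. Integrating \eqref{eq:coef} against $\mu$ therefore gives $\mu\circ\E_X=\mu'\circ\E_Y$. This shows that $\mu\mapsto\mu'$ is affine and continuous. Its inverse is obtained by exchanging the roles of $X$ and $Y$. The statement about entropy follows from the variational principle.
\end{proof}

\subsection{Recognizing the dynamical intermediate algebras}
The following construction uses only $\cC$ and $u$. Define homomorphisms $\iota_1,\iota_2:\cC\to\ell^\infty(\Z,\cC)$ by
$$\iota_1(a)=(a)_{n\in\Z},\qquad \iota_2(a)=(u^nau^{-n})_{n\in\Z},$$
and let $\cC^{(2)}$ be the $C^*$-algebra generated by their images. Given $\CZ<\cA<\cC$, let $I_\cA$ be the closed ideal of $\cC^{(2)}$ generated by the elements $\iota_1(a)-\iota_2(a)$, $a\in\cA$. Put
$$\widehat\cA=\{a\in\cC:\ \iota_1(a)-\iota_2(a)\in I_\cA\}.$$
Theorem \ref{thm:general}(\ref{g2}) is an immediate consequence of the next proposition.

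\begin{prop}
Let $(X,T)$ be infinite and minimal. An intermediate algebra $\cA$ is dynamical if and only if $\cA=\widehat\cA$.
\end{prop}

\begin{proof}
Restriction to the graph $\{(x,T^nx):x\in X\}$ defines a homomorphism $C(X\times X)\rtimes_r\Z\to\cC$, where $\Z$ acts diagonally. The union of these graphs is dense, so by (P3) the homomorphisms are jointly injective. They identify $C(X\times X)\rtimes_r\Z$ with $\cC^{(2)}$ in such a way that
$$\pi_{(x,x')}\circ\iota_1=\pi_x,\qquad\pi_{(x,x')}\circ\iota_2=\pi_{x'}.$$
Thus $\pi_{(x,x')}$ vanishes on $I_\cA$ exactly when $(x,x')$ belongs to the closed invariant equivalence relation
$$Q_\cA=\{(x,x'):\ \pi_x|_\cA=\pi_{x'}|_\cA\}.$$

The diagonal action has no periodic points. By (P3), $a\in\widehat\cA$ if and only if $\pi_x(a)=\pi_{x'}(a)$ for all $(x,x')\in Q_\cA$. This says that every coefficient $\E_X(au^{-n})$ is constant on the classes of $Q_\cA$. By Fej\'er's theorem,
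$$\widehat\cA=C(X/Q_\cA)\rtimes_r\Z .$$
So $\widehat\cA$ is always dynamical. Conversely, if $\cA=C(X')\rtimes_r\Z$, then $X/Q_\cA=X'$ and $\widehat\cA=\cA$.
\end{proof}

\subsection{Automorphisms}
Let $\Aut(\cC_T,u)$ be the group of automorphisms of $\cC_T$ fixing $u$. Call $\Phi\in\Aut(\cC_T,u)$ a \emph{gauge automorphism} if there is a unitary $W$ commuting with $U$ such that $\pi_x\circ\Phi=W^*\pi_x(\cdot)W$ for all $x$.

\begin{cor}
Let $(X,T)$ be admissible and non-rigid. The gauge automorphisms form a normal subgroup of $\Aut(\cC_T,u)$, and the quotient is isomorphic to $\Aut(X,T)/\langle T\rangle$.
\end{cor}

\begin{proof}
Send $\Phi$ to the class of the conjugacy $\phi$ given by Theorem \ref{thm:main}(\ref{m3}). If $\phi'$ is another choice, then $\pi_{\phi(x_0)}$ and $\pi_{\phi'(x_0)}$ are unitarily equivalent. So $\phi'(x_0)=T^n\phi(x_0)$ for some $n$, and $\phi'=T^n\phi$. The map is therefore well defined, and it is clearly a surjective homomorphism. A power of $T$ can be absorbed into $W$, so the kernel consists exactly of the gauge automorphisms.
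\end{proof}

\section{Circle extensions of uniformly rigid systems}

This section proves Theorem \ref{thm:counter}. We first construct two functions on a lattice which are almost conjugate by a convolution unitary, although one of them displays a pattern that occurs nowhere in the other. We then transplant them to $Z$ at infinitely many scales. Throughout, $e(t)=e^{2\pi it}$.

\subsection{A model on a lattice}
The algebra $C^*(\Z^M)$ acts on $\ell^2(\Z\times\Z^M)$ by convolution in the second variable. Bounded functions act by multiplication.

\begin{prop}\label{prop:model}
For every $\epsilon>0$ there are an integer $M\ge1$, a unitary $w\in C^*(\Z^M)$ and finitely supported functions $f,f':\Z\times\Z^M\to[-1,1]$ such that:
\begin{enumerate}[(i)]
\item $\norm{wf-f'w}<\epsilon$;
\item $f(a,\kappa)=f'(a,\kappa)=0$ unless $0\le a\le M$;
\item $f(a,0)=\abs{f'(a,0)}=1$ for $0\le a\le M$;
\item for every $\kappa$ there is $a\in\{0,\dots,M\}$ with $f'(a,\kappa)\le0$.
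\end{enumerate}
\end{prop}

\begin{proof}
Identify $\ell^2(\Z^M)$ with $L^2(\T^M)$, so that $C^*(\Z^M)=C(\T^M)$ acts by multiplication. Let $P_n$ be the projection onto the span of the characters $\kappa$ with $\abs\kappa_1=\sum_a\abs{\kappa_a}\le n$.

By Weissler's theorem \cite{We}, the Poisson operator $e(k\theta)\mapsto r^{\abs k}e(k\theta)$ is a contraction from $L^2(\T)$ to $L^4(\T)$ for $0\le r\le3^{-1/2}$. By Minkowski's inequality the same holds for its tensor powers. Hence $\norm\xi_4\le2^n\norm\xi_2$ on the range of $P_n$, and H\"older's inequality gives
\begin{equation}\label{eq:hyper}
\norm{bP_n}\le2^n\norm b_4\qquad(b\in L^\infty(\T^M)).
\end{equation}
The constant does not depend on $M$. Put
$$s(\theta)=\sqrt{2/M}\,\sum_{a=1}^M\cos2\pi\theta_a,\qquad W=\sgn(s).$$
Then $W$ is a self-adjoint unitary. As $M\to\infty$, the distribution of $s$ tends to the standard Gaussian measure, and each of its moments stays bounded.

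\smallskip
\emph{Step 1: a cut-off which almost commutes with $W$.}
Fix an integer $L>12/\epsilon$. Polynomials are dense in $L^4$ of the Gaussian measure. Starting from $n_0=0$, choose recursively, for $0\le j\le L$, a polynomial $p_j$ at distance less than $2^{-n_j}/L$ from $\sgn$ in that space, and set $n_{j+1}=n_j+\deg p_j+1$. These choices do not involve $M$. For all large $M$ we have $\norm{W-p_j(s)}_4<2^{-n_j}/L$. Multiplication by $p_j(s)$ maps the range of $P_{n_j}$ into that of $P_{n_{j+1}}$. So by \eqref{eq:hyper},
\begin{equation}\label{eq:band}
\norm{(1-P_{n_{j+1}})WP_{n_j}}\le1/L\qquad(0\le j\le L).
\end{equation}

Let $Q_j=P_{n_j}-P_{n_{j-1}}$. By \eqref{eq:band}, for $1\le j\le L$ the operator $(1-P_{n_j})WP_{n_j}$ is within $2/L$ of $Q_{j+1}WQ_j$. The latter operators have orthogonal initial spaces and orthogonal ranges, so their sum has norm at most $1$. Hence
$$\Big\lVert\sum_{j=1}^L(1-P_{n_j})WP_{n_j}\Big\rVert\le3 .$$
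For any projection $P$ we have $[W,P]=(1-P)WP-PW(1-P)$. Therefore
\begin{equation}\label{eq:qc}
\norm{[W,g]}\le6/L<\epsilon/2,\qquad\text{where}\quad g=\frac1L\sum_{j=1}^LP_{n_j}.
\end{equation}
As a function on $\Z^M$, $g$ is finitely supported, takes values in $[0,1]$, and satisfies $g(0)=1$.

\smallskip
\emph{Step 2: parities.}
For $1\le a\le M$ let $Z_a$ be the function $\kappa\mapsto(-1)^{\kappa_a}$, and let $Z_0=Z_1\cdots Z_M$. On $L^2(\T^M)$, the operator $Z_a$ with $a\ge1$ is translation by $1/2$ in the variable $\theta_a$. Thus $Z_0W=-WZ_0$, and
$$\norm{WZ_0g+Z_0gW}=\norm{[W,g]}<\epsilon .$$
For $a\ge1$, the function $Z_aWZ_a-W$ is bounded by $2$ and vanishes where $\abs s>2\sqrt{2/M}$. Its $L^4$-norm therefore tends to $0$ as $M\to\infty$, uniformly in $a$. Since $g=P_{n_L}g$, inequality \eqref{eq:hyper} gives $\norm{[W,Z_a]g}<\epsilon/2$ for large $M$. Fix such an $M$. Together with \eqref{eq:qc} we obtain
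$$\norm{WZ_ag-Z_agW}<\epsilon\qquad(1\le a\le M).$$

\smallskip
\emph{Step 3: conclusion.}
For $0\le a\le M$ define $f(a,\cdot)=Z_ag$. Define $f'(0,\cdot)=-Z_0g$ and $f'(a,\cdot)=Z_ag$ for $1\le a\le M$. Set both functions equal to zero for all other $a$. Then (ii) and (iii) hold. If all the numbers $f'(a,\kappa)$, $0\le a\le M$, were positive, then every $\kappa_a$ would be even and their sum would be odd. This proves (iv).

Step 2 gives (i) with $W$ in place of $w$. Finally, $W$ is a strong-$*$ limit of continuous unitaries $e^{i\pi\chi(s)}$, where $\chi$ is a continuous real function approximating the indicator of $(-\infty,0)$. Since $g$ has finite rank, (i) holds for one of these unitaries.
\end{proof}

\subsection{Transplanting the model}
From now on $(Z,R)$ is infinite, minimal and uniformly rigid, and $\cB=C(Z)\rtimes_r\Z$. Note that $\Ad u^{n_k}\to\mathrm{id}$ pointwise in norm on $\cB$ whenever $R^{n_k}\to\mathrm{id}$ uniformly.

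\begin{lemma}\label{lem:marker}
Let $\Lambda\subset\Z^d$ be finite and let $\delta>0$. There are $n\in\Z^d$ and a continuous function $\rho:Z\to[0,1]$, with maximum $1$, such that:
\begin{itemize}
\item each $R^{n_i}$ is uniformly $\delta$-close to the identity;
\item $\norm{\rho\circ R-\rho}<\delta$;
\item the functions $\rho\circ R^{\lambda\cdot n}$, $\lambda\in\Lambda$, have pairwise disjoint supports.
\end{itemize}
If $R$ is a Liouville rotation and $r$ is given, then $\rho$ can be taken smooth, with $\norm{\rho\circ R-\rho}_{C^r}<\delta$.
\end{lemma}

\begin{proof}
Fix an integer $L>1/\delta$. Choose the $n_i$ from a rigidity sequence, large and growing so fast that the numbers $\lambda\cdot n$, $\lambda\in\Lambda$, are at mutual distances greater than $2L$. Since $R$ has no periodic points, there is a continuous $\rho_0:Z\to[0,1]$ with maximum $1$ whose translates $\rho_0\circ R^k$, $\abs k\le L+\max_\Lambda\abs{\lambda\cdot n}$, have disjoint supports. Take
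$$\rho=\sum_{\abs k\le L}(1-\abs k/L)\,\rho_0\circ R^k .$$

Now let $R$ be the rotation of $\T$ by a Liouville number $\alpha$. Choose $t\in[0,1)^d$ such that the points $\lambda\cdot t\in\T$, $\lambda\in\Lambda$, are distinct. Choose a smooth bump function $\rho_0$ so narrow that its translates by the points $\lambda\cdot t'$ have disjoint supports for all $t'$ near $t$. Put $\rho(z)=\rho_0(qz)$. Then
$$\norm{\rho\circ R-\rho}_{C^r}\le Cq^r\operatorname{dist}(q\alpha,\Z),$$
with $C$ independent of $q$. This is less than $\delta$ for a suitable $q>2/\delta$. Finally, choose each $n_i$ so that $n_i\alpha$ is sufficiently close to $t_i/q$ modulo $1$.
\end{proof}

Given $M$, we call $(a,b)$ a \emph{test pair} if $0\le a\le M$ and $b\in\{-1,M+1\}$.

\begin{prop}\label{prop:stage}
Let $\cF\subset\cB$ be finite and let $\epsilon>0$. There are functions $F,F'\in C(Z,[-\frac16,\frac16])$, a unitary $w\in C^*(u)$, and integers $M\ge1$ and $N$ with the following properties.
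\begin{enumerate}[(a)]
\item $\norm{wFw^*-F'}<\epsilon$.
\item $\norm{[w,y]}<\epsilon$ and $\norm{[u^{aN},y]}<\epsilon$ for all $y\in\cF$ and $\abs a\le M+1$.
\item $\norm{G\circ R-G}<\epsilon$ for $G=F,F'$.
\item There is $z\in Z$ such that $F(R^{aN}z)-F(R^{bN}z)=\frac16$ for every test pair. For every $z'\in Z$ there is a test pair with $F'(R^{aN}z')-F'(R^{bN}z')\le0$.
\item For $G=F,F'$, every point of $[0,\frac16]$ is within $\epsilon$ of a value of $\abs{G\circ R^N-G}$.
\end{enumerate}
For a Liouville rotation, $F$ and $F'$ can be taken smooth, with (c) holding in any prescribed $C^r$-norm.
\end{prop}

\begin{proof}
Take $M$, $f$, $f'$ and a unitary $w_0$ from Proposition \ref{prop:model}. Let $p$ be a trigonometric polynomial with $\norm{p-w_0}<\epsilon$. Then $K=pf-f'p$ is a matrix with finitely many non-zero entries, and $\norm K<3\epsilon$. Let $\Lambda\subset\Z\times\Z^M$ be a finite set containing the indices of these entries. Assume also that $\Lambda$ contains the translates of the supports of $f$ and $f'$ by $(a,0)$, for all $\abs a\le M+2$.

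Apply Lemma \ref{lem:marker} to $\Lambda$, with a small $\delta$, to obtain $n=(n_0,\dots,n_M)$ and $\rho$. Let $\Theta:C^*(\Z\times\Z^M)\to C^*(u)$ be the homomorphism sending $\lambda$ to $u^{\lambda\cdot n}$. Define $w=\Theta(w_0)$, $N=-n_0$, and
$$F=\frac16\sum_\lambda f(\lambda)\,\rho\circ R^{\lambda\cdot n},\qquad F'=\frac16\sum_\lambda f'(\lambda)\,\rho\circ R^{\lambda\cdot n}.$$
Since $w_0$, $M$ and $\Lambda$ were fixed before $\delta$, properties (b) and (c) hold when $\delta$ is small enough. The same is true of the last assertion.

For (a), consider the row $\mathbf r=(u^{\lambda\cdot n}\rho^{1/2})_{\lambda\in\Lambda}$. It is a contraction, because $\mathbf r\mathbf r^*=\sum_\Lambda\rho\circ R^{\lambda\cdot n}\le1$. Using $\rho\circ R^k=u^k\rho u^{-k}$ and $K(\lambda',\lambda)=\hat p(\lambda'-\lambda)(f(\lambda)-f'(\lambda'))$, we compute
$$\Theta(p)F-F'\Theta(p)=\frac16\sum_{\lambda',\lambda}K(\lambda',\lambda)\,u^{\lambda'\cdot n}\rho\,u^{-\lambda\cdot n}=\frac16\,\mathbf rK\mathbf r^* .$$
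Hence $\norm{wF-F'w}\le(3\epsilon+2\epsilon)/6<\epsilon$.

For (d) and (e) we use the following consequence of disjointness. If $\rho(z)>0$ and $\lambda\in\Lambda$, then
\begin{equation}\label{eq:values}
F(R^{-\lambda\cdot n}z)=\tfrac16\rho(z)f(\lambda),\qquad F'(R^{-\lambda\cdot n}z)=\tfrac16\rho(z)f'(\lambda).
\end{equation}
A point with $\rho(z)=1$ satisfies the first half of (d), by (ii) and (iii).

Now let $z'$ be arbitrary. By \eqref{eq:values} and the choice of $\Lambda$, there are $t\ge0$ and $(a_0,\kappa)$ such that
$$F'(R^{aN}z')=t\,f'(a_0+a,\kappa)\qquad(-1\le a\le M+1).$$
Here $t=0$ if all these values vanish. For some $a\in\{0,\dots,M\}$ the right-hand side is non-positive, by (iv) if $a_0=0$ and by (ii) otherwise. By (ii), it vanishes for at least one of $a=-1$ and $a=M+1$. This gives the required test pair.

Finally, let $\rho(z)>0$. By \eqref{eq:values} with $\lambda=(0,0)$ and $\lambda=(-1,0)$, we have $\abs{G(z)-G(R^{-N}z)}=\rho(z)/6$. Along an orbit, $\rho$ passes from $1$ to $0$ in steps smaller than $\delta$. This proves (e).
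\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}
Fix a dense sequence $g_1,g_2,\dots$ in $C(Z)$. For $j=1,2,\dots$ we apply Proposition \ref{prop:stage} with data $\cF_j,\epsilon_j$, and obtain $F_j,F_j',w_j,M_j,N_j$. Writing $H_k=F_1+\dots+F_k$ and $H_0=0$, we take
$$\cF_j=\{g_1,\dots,g_j\}\cup\{F_i,F_i':i<j\}\cup\{e(H_{j-1})\}.$$
Let $\ell_j$ be the maximum of $j$ and of the numbers $(M_i+1)\abs{N_i}$, $i<j$. We choose $\epsilon_j\le2^{-j}/(100\ell_j)$, and so small that
\begin{equation}\label{eq:slow}
\norm{[e(G),w_i]}\le2^{-j}/j\qquad(G=F_j,F_j',\ \ i<j).
\end{equation}
This is possible because $\norm{[e(G),u]}\le2\pi\epsilon_j$ by (c), while the $w_i\in C^*(u)$ have already been chosen. In the Liouville case we require (c) in the $C^j$-norm.

For $J\subset\N$ put $F_j^J=F_j'$ if $j\in J$, and $F_j^J=F_j$ otherwise. Define
$$h_J=\sum_{j\ge1}\big(F_j^J\circ R-F_j^J\big).$$
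The series converges uniformly, and in $C^\infty$ in the Liouville case. We have $T_J^n(z,y)=(R^nz,y+h_J^{(n)}(z))$, where $h_J^{(n)}=\sum_j(F_j^J\circ R^n-F_j^J)$.

For $n=aN_j$ with $\abs a\le M_j+1$, we estimate the terms with $i<j$ by (b) and those with $i>j$ by (c). This gives
\begin{equation}\label{eq:scale}
\norm{h_J^{(n)}-\big(F_j^J\circ R^n-F_j^J\big)}\le j\epsilon_j+\sum_{i>j}\ell_i\epsilon_i\le\frac{2^{-j}}{50}.
\end{equation}
Let $V$ denote the function $V(z,y)=e(y)$ on $Z\times\T$.

\medskip
\emph{Proof of (\ref{c1}).}
If $T_J$ is not minimal, then $e(kh_J)=(\psi\circ R)/\psi$ for some integer $k\ne0$ and some continuous unimodular function $\psi$ on $Z$ \cite{Fu,Pa}. By (b), $\psi\circ R^{N_j}\to\psi$ uniformly, so $e(kh_J^{(N_j)})\to1$ uniformly. On the other hand, by (e) and \eqref{eq:scale}, for large $j$ the function $\lvert h_J^{(N_j)}\rvert$ takes a value arbitrarily close to $1/(6\abs k)$. This is a contradiction.

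\medskip
\emph{Proof of (\ref{c2}).}
Fix $J$. We construct an isomorphism $\cC_{T_\emptyset}\to\cC_{T_J}$. Both algebras are generated by $\cB$ and $V$. In the second one, $uVu^*=e(h_J)V$. Put $H_k'=\sum_{j\le k}F_j^J$, and define
$$\gamma_k=\Ad\Big(\prod_{j\in J,\ j\le k}w_j\Big),\qquad m_k=\gamma_k\big(e(H_k)\big)\,e(-H_k')\in\cB .$$

The $w_j$ commute with each other and with $u$, and $\norm{[w_j,g_i]}<\epsilon_j$ for $j\ge i$. So both $\gamma_k$ and $\gamma_k^{-1}$ converge pointwise in norm on $\cB$. The limit $\gamma$ of the $\gamma_k$ is thus an automorphism of $\cB$ with $\gamma(u)=u$.

By (b), $\gamma_k(e(H_{k-1}))$ is within $\epsilon_k$ of $\gamma_{k-1}(e(H_{k-1}))$. By (a) and \eqref{eq:slow}, $\gamma_k(e(F_k))$ is within $2\pi\epsilon_k+2^{-k}$ of $e(F_k^J)$. Hence
$$\norm{m_k-m_{k-1}}\le8\epsilon_k+2^{-k},$$
and $m_k$ converges in norm to a unitary $m\in\cB$. Set $V'=mV\in\cC_{T_J}$. From the identity
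$$um_ku^*=\gamma_k\big(e(H_k\circ R-H_k)\big)\,m_k\,e(H_k'-H_k'\circ R)$$
we get $umu^*=\gamma(e(h_\emptyset))\,m\,e(-h_J)$. Therefore
\begin{equation}\label{eq:cov}
uV'u^*=\gamma(e(h_\emptyset))\,V' .
\end{equation}

Next, $VyV^*=\lim_k e(H_k')\,y\,e(-H_k')$ for every $y\in\cB$. Indeed, this is clear for $y\in C(Z)$, and for $y=u$ both sides equal $e(-h_J)u$. Consequently,
$$V'yV'^*=\lim_k\gamma_k(e(H_k))\;y\;\gamma_k(e(H_k))^*\qquad(y\in\cB).$$
Taking $y=\gamma(g)=\lim_k\gamma_k(g)$ with $g\in C(Z)$, we see that $V'$ commutes with $\gamma(C(Z))$.

Thus $g\mapsto\gamma(g)$, $V\mapsto V'$ defines a homomorphism on $C(Z\times\T)$. By \eqref{eq:cov} it is covariant for $T_\emptyset$ and $u$. So it extends to a homomorphism $\Phi:\cC_{T_\emptyset}\to\cC_{T_J}$ with $\Phi(u)=u$. This map is injective, because $\cC_{T_\emptyset}$ is simple by (\ref{c1}). Its range contains $\gamma(\cB)=\cB$ and $mV$, hence also $V$. So $\Phi$ is onto.

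\medskip
\emph{Proof of (\ref{c3}).}
Fix a system $(X,T)$. For each $J$ such that $T_J$ is conjugate to $T$, choose a conjugacy. Use it to transport the function $V$ and the projection onto $Z$, obtaining $V_J\in C(X)$ and a surjection $p_J:X\to Z$ with
$$V_J(T^nx)=e\big(h_J^{(n)}(p_Jx)\big)V_J(x).$$
We claim that $\norm{V_J-V_{J'}}>1/4$ whenever $J\ne J'$.

By symmetry we may assume that there is $j\in J'\setminus J$. Let $z$ be the point given by (d) at stage $j$, and choose $x$ with $p_Jx=z$. Let $(a,b)$ be the test pair given by (d) for $z'=p_{J'}x$. At this test pair the difference of the values of $F_j$ is $\frac16$, and that of $F_j'$ lies in $[-\frac13,0]$. Put $\Delta=V_J\overline{V_{J'}}$. Applying \eqref{eq:scale} four times, we obtain
$$\frac{\Delta(T^{aN_j}x)}{\Delta(T^{bN_j}x)}=e(t),\qquad\operatorname{dist}\big(t,[\tfrac16,\tfrac12]\big)\le\tfrac1{25}.$$
Then $t\in[\frac18,\frac58]$, so $2\norm{\Delta-1}\ge\abs{e(t)-1}>\frac12$. This proves the claim.

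Since $C(X)$ is separable, only countably many $T_J$ are conjugate to $T$. The same applies to $T^{-1}$. This proves (\ref{c3}) and completes the proof of Theorem \ref{thm:counter}. \qed

\end{document}
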